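\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\uEnd}{\underline{\End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
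\newcommand{\NN}{\mathcal N}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Sch}{\mathcal S}
\newcommand{\fo}{\mathfrak o}
\newcommand{\g}{\mathbf g}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subset}
\newcommand{\wt}{\widetilde}

\title[H\"older exponents of Schwartz $\kappa$-densities]
{Optimal H\"older exponents of Schwartz $\kappa$-densities near stable bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a curve of genus at least $2$ over a non-archimedean local field. For
$\Re(\kappa)\ge 1/2$, we show that Schwartz $\kappa$-densities on the stack of rank $2$ bundles
with fixed odd degree determinant give H\"older continuous densities on the whole moduli space of
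stable bundles. The optimal exponent is $2\Re(\kappa)-2/3$ for non-hyperelliptic $C$ and
$2\Re(\kappa)-3/4$ for hyperelliptic $C$. In rank $n\ge 3$ and characteristic zero we prove
H\"older continuity for $\Re(\kappa)>(n-2)/2$, which is the largest half-plane that works for all
curves and degrees.
\end{abstract}

\maketitle

\section{Introduction}

Fix a non-archimedean local field $k$ and a smooth projective geometrically connected curve $C$ of
genus $g\ge 2$ over $k$. For a line bundle $\La$ of degree $d$, write $\Bun_{n,\La}$ for the stack
of rank $n$ bundles with determinant $\La$, and $\MM_{n,\La}$ for the coarse moduli space of the
stable ones.

In the analytic Langlands program (see \cite{EFK,BK}) one expects Hecke eigenfunctions to lie in
the Schwartz space $\Sch(\Bun_{n,\La},|\om|^\kappa)$ of \cite{GK}, with $\kappa=1/2$. Integrating
an element $\Phi$ of this space over orbits gives, wherever the integrals converge, a
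$\kappa$-density $\pi_\kappa(\Phi)$ on $\MM_{n,\La}(k)$. For $n=2$ and $\Re(\kappa)\ge1/2$,
Braverman, Kazhdan and Polishchuk \cite{BKP} showed that it is locally constant on the very stable
locus. Working in characteristic zero, Kazhdan and Polishchuk then proposed the following.

\medskip
\noindent
{\bf Conjecture A} (\cite{KP}). {\it Let $n=2$ and let $d$ be odd. If $\Re(\kappa)>1/2$ or
$\kappa=1/2$, then every $\pi_\kappa(\Phi)$ extends continuously to $\MM_{2,\La}(k)$.}
\medskip

Their main theorem \cite[Thm.\ 3.2]{KP} assumes $C(k)\ne\emptyset$ and derives boundedness of
$\pi_\kappa(\Phi)$ (their Conjecture A$'$) from rationality of the singularities of certain Quot
schemes (their Conjecture B). They verify the latter in genus $2$ and for non-hyperelliptic curves
of genus $3$, and obtain continuity for $g=2$, $\kappa=1/2$. Debarre \cite{D} proved that these
Quot schemes are irreducible of the expected dimension. The weaker property of square
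integrability is studied in \cite{KP2}, and is announced for $\PGL_2$ in \cite{P}.

Our first result gives the exact modulus of continuity. A section is called
{\it $\alpha$-H\"older} if near each point, in analytic coordinates and a locally constant
trivialization, it satisfies $|f(z)-f(z')|\le \mathrm{const}\cdot\|z-z'\|^\alpha$. Over $k$ this is
a meaningful condition for every $\alpha>0$.

\begin{theorem}\label{rk2-thm}
Let $n=2$, let $d$ be odd, and let $\Re(\kappa)\ge 1/2$. Set
$$\alpha=\begin{cases}2\Re(\kappa)-2/3 &\text{if $C_{\bar k}$ is not hyperelliptic,}\\
2\Re(\kappa)-3/4 &\text{if $C_{\bar k}$ is hyperelliptic.}\end{cases}$$
For every $\Phi\in\Sch(\Bun_{2,\La},|\om|^\kappa)$ the integrals over all stable orbits converge
absolutely, and $\pi_\kappa(\Phi)$ is $\alpha$-H\"older on $\MM_{2,\La}(k)$. Over a suitable finite
extension of $k$, the exponent $\alpha$ cannot be increased for any such $\kappa$.
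\end{theorem}

For half-densities the exponent is therefore $1/3$ or $1/4$. The theorem contains Conjectures A
and A$'$, and it makes no assumption on the characteristic, on $C(k)$, or on the reduction of $C$.
Theorem \ref{local-thm} gives a version at an individual bundle.

In higher rank the range of $\kappa$ has to change.

\begin{theorem}\label{rkn-thm}
Let $n\ge3$ and $\operatorname{char}k=0$. Set
\begin{equation}\label{h-eq}
h=n-1-\Big\lceil\frac{n-2}{g}\Big\rceil\ \text{ if } d\equiv\pm1 \bmod n,
\qquad h=n-2\ \text{ otherwise.}
\end{equation}
(i) If $\Re(\kappa)>h/2$, then for every $\Phi\in\Sch(\Bun_{n,\La},|\om|^\kappa)$ the integrals
over all stable orbits converge absolutely, and $\pi_\kappa(\Phi)$ is $(2\Re(\kappa)-h)$-H\"older
on $\MM_{n,\La}(k)$.

\noindent
(ii) Let $d\equiv\pm1\bmod n$ and $h_0=n-1-\lceil (n-1)/g\rceil$. Over a suitable finite extension
of $k$ the following holds. If $\Re(\kappa)\le h_0/2$, then for some $\Phi$ and some stable $E$ the
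integral over the orbit of $E$ is not absolutely convergent; for real $\kappa$, moreover,
$\pi_\kappa(\Phi)$ tends to $+\infty$ at $E$. If $h_0=h$, the exponent in (i) cannot be increased.
\end{theorem}

We have $h_0=h$ unless $g$ divides $n-2$, in which case $h_0=h-1$. So for $d\equiv\pm1$ and
$g\nmid n-2$ both the range and the exponent are optimal on every curve. Since $h\le n-2$, and
$h_0=n-2$ for $g\ge n-1$, the largest half-plane that works for all curves and degrees is
$\Re(\kappa)>(n-2)/2$. We do not determine the exact range for the remaining triples $(n,d,g)$,
and we do not treat even degree in rank $2$. Conjecture B is neither used nor proved.

The argument of \cite{KP} rests on the Bertram--Thaddeus flips and on the theorem of Aizenbud and
Avni \cite{AA}. We instead split an orbital integral according to the Cartan decomposition. Each
term is locally constant at a known scale, and its size is controlled by the infinitesimal
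deformations of a filtration of the bundle. Two algebro-geometric statements then give the
exponents: a computation of multiplicities of maximal subbundles in rank $2$
(Proposition \ref{mult-prop}), and an inequality for filtered stable bundles
(Proposition \ref{flag-prop}). The first is an infinitesimal form of the description of maximal
subbundles by Lange and Narasimhan \cite{LN}. The numbers $h$ and $h_0$ for $d\equiv\pm1$ come from
the Brill--Noether theory of small slopes of Brambila-Paz, Grzegorczyk and Newstead \cite{BGN}.

\section{Orbital integrals and lattice counts}

\subsection{Background on presentations and orbital integrals}

Let $\fo\sub k$ be the ring of integers, $\varpi$ a uniformizer, and $|\varpi|=q^{-1}$, where $q$
is the order of the residue field. Vector spaces with a basis carry the maximum norm. We put
$\si=\Re(\kappa)$. The constants implied by $\ll$ and $\asymp$ are independent of the vectors
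$\ell$ introduced below and of points varying in the indicated compact sets.

For a coherent sheaf $A$ on $C$ set
$$m(A)=d\rk A-n\deg A.$$
This function is additive, and $m(F)=\deg\uHom(F,E/F)$ for a subbundle $F$ of
$E\in\Bun_{n,\La}$. Stability of $E$ means that $m(A)\ge1$ for all subsheaves $0\ne A\ne E$ over
$\bar k$.

Any Schwartz density comes from the open substack where all subsheaves satisfy $m(A)\ge -c$, for
some $c\ge1$. Fix $c$. After twisting by a line bundle we may assume that $\mu=d/n$ is as large as
we wish in terms of $n,g,c$. The bundles in our substack have all Harder--Narasimhan slopes in
$[\mu-c,\mu+c]$, so they are globally generated and have no $H^1$. Put $N=d+n(1-g)$ and $V=k^N$,
with basis $(\mathbf e_i)$. Let $\Quot$ be the scheme of quotients $x:V\otimes\OO_C\to E_x$ of rank
$n$ and degree $d$. Let $X\sub\Quot$ be the smooth locally closed subscheme where $E_x$ belongs to
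our substack and $V\to H^0(E_x)$ is bijective. The group $\PGL_N$ acts by $x\g=x\circ\g$, and the
stable locus $X^s$ is a $\PGL_N$-torsor over $\MM_{n,\La}$.

Choose an effective divisor $D$ of large degree $\de>N+2ng$ and a basis of $S=H^0(\OO(D))$. We
call the resulting basis vectors of $V\otimes S$ {\it monomials}. Consider a quotient
$V'\otimes\OO\to A$ which is either a point of $\Quot$, or the image of a subspace $V'\sub V$ at a
point of $X$. Such quotients form a bounded family, so we may assume that their kernels $R$ have
$R(D)$ globally generated and $H^1(R(D))=0$. We may also assume that
$$x\mapsto \big(V\otimes S\to W_x=H^0(E_x(D))\big)$$
embeds $\Quot$ in the Grassmannian $\Gr$ of quotients of dimension $N+n\de$. Let $P(x)=(P_I(x))$
be the Pl\"ucker vector. Its entries lie in $\det W_x$ and are indexed by sets $I$ of $N+n\de$
monomials. Note that $W_{x\g}=W_x$ for $\g\in\GL_N(k)$.

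Recall that $\om\simeq(\det R\Ga(E))^{2n}$ on $\Bun_{n,\La}$. (This is Grothendieck--Riemann--Roch
for $\uEnd E$; the Picard group is torsion free in every characteristic, see \cite{BH}.) As
$\det E$ is fixed, $\det R\Ga(E(D))\simeq\det R\Ga(E)$. Hence, $\PGL_N$-equivariantly on $X$,
$$\om^{\de}\simeq(\det V)^{2(N+n\de)}\otimes(\det W)^{-2N}.$$
We trivialize $|\om|^\kappa$ on $X(k)$ using the norm on $V$ and the quotient norm on $W_x$.

Our substack is $[\hat X/\GL_N]$, where $\hat X\to X$ is the $\mathbb G_m$-torsor of isomorphisms
$\det E_x\simeq\La$. By definition (see \cite[Sec.\ 2]{KP}), $\Phi$ is represented by a Schwartz
section on $\hat X(k)$, and $\pi_\kappa(\Phi)$ is the push-forward of its restriction to the stable
locus. Integration along $\hat X\to X$ is surjective on Schwartz sections. So the pull-backs of the
densities $\pi_\kappa(\Phi)$ to $X^s(k)$ are precisely the functions
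\begin{equation}\label{orb-eq}
O_\varphi(x)=\int_{\PGL_N(k)}\varphi(x\g)\rho(x,\g)^\kappa\,d\g,\qquad
\rho(x,\g)^\de=|\det\g|^{2(N+n\de)}\Big(\frac{\|P(x)\|}{\|P(x\g)\|}\Big)^{2N},
\end{equation}
where $\varphi$ is locally constant with compact support on $X(k)$. The map
$X^s(k)\to\MM_{n,\La}(k)$ is a submersion with open and closed image, outside of which
$\pi_\kappa(\Phi)$ vanishes. Thus it suffices to study $O_\varphi$ on $X^s(k)$.

Let $K=\PGL_N(\fo)$ have volume $1$. For $\ell\in\mathbb Z_{\ge0}^{N-1}$ put
$$|\ell|=\sum_j\ell_j,\qquad \la_i=\sum_{j<i}\ell_j,\qquad
t_\ell=\operatorname{diag}(\varpi^{\la_1},\ldots,\varpi^{\la_N}).$$
The double cosets $Kt_\ell K$ partition $\PGL_N(k)$, and
$\vol(Kt_\ell K)\asymp q^{\sum_{i<i'}(\la_{i'}-\la_i)}$. Write $\wid(\g)=|\ell|$ for
$\g\in Kt_\ell K$, and $\la(v)=\la_i$ for a monomial $v\in\mathbf e_i\otimes S$. The letters
$\Om,B$ will denote compact $K$-invariant subsets of $X(k)$. We have to estimate $\rho$ and the
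lattice count
$$\NN_\ell(x,B)=\#\{\g K\sub Kt_\ell K\mid x\g\in B\}
=\vol(Kt_\ell K)\cdot\vol\{u\in K\mid xut_\ell\in B\}.$$

\subsection{Degenerations}

For $1\le j<N$ let $V_j=\langle\mathbf e_1,\ldots,\mathbf e_j\rangle$ and
$V^j=\langle\mathbf e_{j+1},\ldots,\mathbf e_N\rangle$. Let $r_j$ be an integer nearest to $nj/N$,
and put $m_j=Nr_j-nj$.

\begin{definition}
A {\it degeneration of type $J$ from $x$ to $y$} is a sequence $(x_\nu,\ell^\nu)$ such that
$x_\nu\to x$ and $y_\nu:=x_\nu t_{\ell^\nu}\to y$ in $X(k)$, each $\ell^\nu$ is supported on $J$,
and $\ell_j^\nu\to\infty$ for $j\in J$. We let $A_j\sub E_x$ be the subsheaf generated by $V_j$,
and $A'_j\sub E_y$ the subsheaf generated by $V^j$.
\end{definition}

If $x_\nu$ and $x_\nu t_{\ell^\nu}$ stay in compact sets, we obtain a degeneration by passing to a
subsequence and replacing the bounded entries of $\ell^\nu$ by zero.

\begin{lemma}\label{deg-lem}
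In a degeneration, let $j\in J$. Then $H^0(A_j)=V_j$, $H^1(A_j)=0$, and $A'_j$ has the same rank
and degree as $E_x/A_j$. Moreover, $0<\rk A_j=r_j<n$ and $m(A_j)=m_j\le c$.
\end{lemma}

\begin{proof}
Write $A=A_j$, $A'=A'_j$, $t=t_{\ell^\nu}$. Choose subspaces $U\sub V_j\otimes S$ and
$U'\sub V^j\otimes S$ mapped isomorphically by $x$ and $y$ onto $H^0(A(D))$ and $H^0(A'(D))$.
Uniformly for large $\nu$, the distance from $v\in U$ to $\ker x_\nu$ is $\gg\|v\|$, and similarly
for $U'$ and $y_\nu$. Suppose $x_\nu(v)=y_\nu(v')$ with $v\in U$, $v'\in U'$. Then
$$\|v\|\ll\|tv'\|\le q^{-\la_{j+1}}\|v'\|,\qquad \|v'\|\ll\|t^{-1}v\|\le q^{\la_j}\|v\|,$$
so $v=v'=0$ when $\nu$ is large. Therefore $\dim U+\dim U'\le N+n\de$, that is,
\begin{equation}\label{chi-eq}
\chi(A)+\chi(A')+\de(\rk A+\rk A')\le N+n\de.
\end{equation}
Since $\deg A,\deg A'\ge0$ and $\de>N+2ng$, we get $\rk A+\rk A'\le n$.

We now argue as in the Le Potier--Simpson construction of moduli spaces (cf.\
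\cite[Sec.\ 4.4]{HL}). Let $\mu_i\in[0,\mu+c]$ be the Harder--Narasimhan slopes of $A\oplus A'$,
repeated according to rank. Then
$$n(\mu+1-g)=N\le h^0(A)+h^0(A')\le\sum_i(\mu_i+1).$$
As $\mu$ is large, there are exactly $n$ slopes, and each is at least $\mu-ng-(n-1)c>2g-2$. So
$H^1(A)=H^1(A')=0$, and \eqref{chi-eq} forces $H^0(A)=V_j$ and $H^0(A')=V^j$. Finally,
$N\rk A-nj=m(A)=-m(A')$ lies in $[-c,c]$, and $c<N/2$. Hence $\rk A=r_j$.
\end{proof}

Say that a set $I$ of $N+n\de$ monomials has {\it type $J$} if $j+r_j\de$ of its elements lie in
$V_j\otimes S$ for each $j\in J$. For such $I$, and $\ell$ supported on $J$,
\begin{equation}\label{PI-eq}
P_I(xt_\ell)=\varpi^{b(\ell)}P_I(x),\qquad\text{where } b(\ell)=\sum_j\ell_j\big(N-j+(n-r_j)\de\big).
\end{equation}

\begin{lemma}\label{weight-lem}
For $x\in\Om$ and any $\ell$ with $xt_\ell\in B$, one has
$$\|P(xt_\ell)\|\asymp q^{-b(\ell)}\|P(x)\|,\qquad \rho(x,t_\ell)\asymp q^{-2\sum m_j\ell_j}.$$
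\end{lemma}

\begin{proof}
It is enough to check the first estimate along a degeneration. By Lemma \ref{deg-lem}, for $j\in J$
the space $x(V_j\otimes S)$ has dimension $j+r_j\de$, and $y(V^j\otimes S)$ has the complementary
dimension. So there are $I,I'$ of type $J$ with $P_I(x)\ne0$ and $P_{I'}(y)\ne0$. Now \eqref{PI-eq}
gives the lower bound when applied to $I$, and the upper bound when applied to $I'$. The second
estimate follows from \eqref{orb-eq} and the identity
$N(N-j+(n-r_j)\de)-(N+n\de)(N-j)=-\de m_j$.
\end{proof}

The chart $P_I\ne0$ of $\Gr$ has coordinates $\xi_{vw}$, indexed by monomials $v\notin I$ and
$w\in I$. They are defined by requiring that the kernel of $V\otimes S\to W$ have the basis of
{\it relations}
$$R_v=v-\sum_{w\in I}\xi_{vw}w.$$
We have $\xi_{vw}(xt_\ell)=\varpi^{\la(v)-\la(w)}\xi_{vw}(x)$. Let $I$ have type $J$, let $\ell$ be
supported on $J$, and let $x'$ vary in a compact subset of $X(k)$ contained in the chart. If
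$x't_\ell\in B$, then $|P_I(x't_\ell)|\asymp\|P(x't_\ell)\|$ by \eqref{PI-eq} and
Lemma \ref{weight-lem}. So the coordinates of $x't_\ell$ are bounded:
\begin{equation}\label{box-eq}
x't_\ell\in B\ \Longrightarrow\ |\xi_{vw}(x')|\ll q^{\la(v)-\la(w)}.
\end{equation}

\subsection{A criterion for H\"older continuity}

Set $\JJ=\{j\mid 0<r_j<n,\ 1\le m_j\le c\}$. At most one $j\in\JJ$ has $m_j=1$.

\begin{prop}\label{holder-prop}
Let $\Om\sub X^s(k)$, and let $(h_j)_{j\in\JJ}$ be real numbers. Suppose that for every $B$ one has
$\NN_\ell(x,B)\ll q^{\sum h_j\ell_j}$ for $x\in\Om$ and $\ell$ supported on $\JJ$. Suppose also that
$2\si m_j-h_j\ge\alpha>0$ for $j\in\JJ$, with equality for at most one $j$. Then each $O_\varphi$
converges absolutely and is $\alpha$-H\"older on $\Om$.
\end{prop}

\begin{proof}
Let $B$ contain the support of $\varphi$. By Lemma \ref{deg-lem} and stability, the entries
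$\ell_j$ with $j\notin\JJ$ are bounded on the set where $\NN_\ell(x,B)\neq0$. We may replace them
by zero at the cost of enlarging $B$ and the constants. By Lemma \ref{weight-lem}, for $x\in\Om$,
\begin{equation}\label{tail-eq}
\int_{\wid(\g)>r}|\varphi(x\g)|\rho(x,\g)^\si d\g\ll
\sum_{\ell\in\mathbb Z_{\ge0}^\JJ,\ |\ell|>r-O(1)}q^{-\sum(2\si m_j-h_j)\ell_j}\ll q^{-\alpha r}.
\end{equation}
Next, $\varphi$ extends to a locally constant function on $\Gr(k)=\Gr(\fo)$, which factors through
$\Gr(\fo/\varpi^a)$ for some $a\ge1$. If $x\equiv x'\bmod\varpi^{a+r}$, then $x'=x\theta$ for some
$\theta\in\GL(V\otimes S)$ with $\theta\equiv1\bmod\varpi^{a+r}$. For $\wid(\g)\le r$ we have
$\g^{-1}\theta\g\equiv1\bmod\varpi^a$, so $\varphi(x'\g)=\varphi(x\g)$ and
$\rho(x',\g)=\rho(x,\g)$. Hence $|O_\varphi(x)-O_\varphi(x')|\ll q^{-\alpha r}$ by \eqref{tail-eq}.
\end{proof}

\subsection{Linearization of the lattice count}

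For $U\sub K$ set
$$\NN^U_\ell(x,B)=\vol(Kt_\ell K)\cdot\vol\{u\in U\mid xut_\ell\in B\}.$$

\begin{lemma}\label{loc-lem}
Fix $\Om$, $B$, a set of indices $J_0$, and a linear function $\beta(\ell)$. Suppose that for each
degeneration of type $\emptyset\ne J\sub J_0$ from a point $x\in\Om$ there is a neighborhood $U$ of
$1$ such that $\NN^U_\ell(x',B)\ll q^{\beta(\ell)}$ for $x'$ near $x$ and $\ell$ supported on $J$.
Then $\NN_\ell(x,B)\ll q^{\beta(\ell)}$ for $x\in\Om$ and $\ell$ supported on $J_0$.
\end{lemma}

\begin{proof}
Suppose the ratio tends to infinity along $(x_\nu,\ell^\nu)$. We may assume that $x_\nu\to x$, and
that $\ell^\nu$ tends to infinity on a set $J\neq\emptyset$ and is constant elsewhere. Let $t_0$ be
the factor of $t_{\ell^\nu}$ given by the constant entries. Consider the sets
$K_\nu=\{u\in K\mid x_\nu ut_{\ell^\nu}\in B\}$ and the compact set $K_\infty$ of limits of
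subsequences $u_\nu\in K_\nu$. For $u_0\in K_\infty$ there is a degeneration of type $J$ from
$xu_0$. In both applications below the hypothesis is verified for all $B$ at once, and we
understand it in this sense. Apply it to $Bt_0^{-1}K$ to obtain a neighborhood $U$. Finitely many
of the sets $u_0U$ cover $K_\infty$, and hence cover $K_\nu$ for large $\nu$. Adding the estimates
at the points $x'=x_\nu u_0$ gives a contradiction.
\end{proof}

Given a finite increasing filtration $(F_{\le a})_{a\in\mathbb Z}$ of a bundle $E$ by subbundles,
define vector bundles
\begin{equation}\label{T-eq}
T_i=\uEnd(E)/\{\phi\mid\phi(F_{\le a})\sub F_{<a+i}\text{ for all }a\},\qquad i\ge1.
\end{equation}
Now consider a degeneration of type $J$ from $x$, and put $E=E_x$. For $\ell$ supported on $J$, let
$V_{\le a}=\langle\mathbf e_i\mid\la_i\le a\rangle$. Let $E_{\le a}\sub E$ be the subsheaf it
generates, and $F_{\le a}$ the saturation of $E_{\le a}$. Thus $A_j$ occurs as $E_{\le a}$ for
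$\ell_j$ values of $a$.

\begin{prop}\label{lin-prop}
In this situation $\sum_i\deg T_i\le\sum_jm_j\ell_j$. There is a neighborhood $U$ of $1$ such that
for every $B$, for $x'$ near $x$ and $\ell$ supported on $J$,
$$\NN^U_\ell(x',B)\ll q^{\sum_j m_j\ell_j+\sum_i(h^0(T_i)-\deg T_i)}.$$
\end{prop}

\begin{proof}
{\bf Step 1}. Take $I$ of type $J$ with $P_I(x)\ne0$. The elements of $I$ in $V_{\le a}\otimes S$
give a basis of $H^0(E_{\le a}(D))$. So the relations $R_v$ with $\la(v)\le a$ lie in
$V_{\le a}\otimes S$ and generate the kernel of $V_{\le a}\otimes\OO(D)\to E_{\le a}(D)$.

We compute volumes in $\GL_N(\fo)$. The differential $d\xi_{vw}$ of $u\mapsto\xi_{vw}(xu)$ at $1$
sends $\ga\in\End V$ to the coefficient of $x(w)$ in $x(\ga R_v)$. For $i\ge1$ let $\mathfrak k_i$
be the common kernel of the $d\xi_{vw}$ with $\la(w)-\la(v)\ge i$. Going down in $i$, select pairs
$(v,w)$ so that for each $i\geq 1$ the selected differentials with $\la(w)-\la(v)\ge i$ form a basis
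of $\mathfrak k_i^\perp$. For $x'$ near $x$, the selected functions $\xi_{vw}(x'u)$ are part of a
coordinate system near $u=1$. Only finitely many selections are possible, so the neighborhoods and
the Jacobian bounds can be taken independent of $\ell$. By \eqref{box-eq},
$$\vol\{u\in U\mid x'ut_\ell\in B\}\ll\prod_{\text{selected}}q^{\la(v)-\la(w)}
=q^{-\sum_i\codim\mathfrak k_i}.$$
On the other hand, $\vol(Kt_\ell K)\asymp q^{\sum_i\codim\mathfrak p_i}$, where
$\mathfrak p_i=\{\ga\mid\ga V_{\le a}\sub V_{<a+i}\text{ for all }a\}$. Hence
$\NN_\ell^U(x',B)\ll q^{\sum_i(\dim\mathfrak k_i-\dim\mathfrak p_i)}$.

\noindent
{\bf Step 2}. Let $\wt T_i$ be the sheaf of families $(\phi_a:E_{\le a}\to E/E_{<a+i})_a$ such that
$\phi_a$ and $\phi_{a+1}$ induce the same map $E_{\le a}\to E/E_{\le a+i}$. If
$\ga\in\mathfrak k_i$, then $x(\ga R_v)\in H^0(E_{<a+i}(D))$ whenever $\la(v)\le a$. So $x\circ\ga$
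induces a global section of $\wt T_i$. If this section is zero, then $\ga\in\mathfrak p_i$, because
$H^0(E_{<a+i})=V_{<a+i}$. Therefore $\dim\mathfrak k_i-\dim\mathfrak p_i\le h^0(\wt T_i)$.

\noindent
{\bf Step 3}. The sheaves $E_{\le a}$ are locally free, so locally the $\phi_a$ can be chosen one
after another, in decreasing order of $a$. This filters $\wt T_i$ with quotients
$\uHom(E_{\le a},E_{\le a+i}/E_{<a+i})$. Consequently,
$$\sum_i\deg\wt T_i=\sum_a\deg\uHom(E_{\le a},E/E_{\le a})=\sum_jm_j\ell_j.$$
The natural map $\uEnd E\to\wt T_i$ is generically surjective, and its image modulo torsion is
$T_i$. Thus $\deg\wt T_i-\deg T_i$ is the length of this torsion plus the length of the cokernel.
It is therefore nonnegative and at least $h^0(\wt T_i)-h^0(T_i)$. Both assertions follow.
\end{proof}

\section{From subbundles to H\"older exponents}

\subsection{The algebro-geometric statements}

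Let $E$ be stable, with $d\equiv1\bmod n$. Denote by $Q_E$ the Quot scheme of rank $1$ subsheaves
$F\sub E$ with $m(F)=1$. By stability these are subbundles. The tangent space at $F$ is
$\Hom(F,E/F)$, and we write $h_F$ for its dimension. The next two results are proved in
Section \ref{AG-sec}.

\begin{prop}\label{mult-prop}
Let $n=2$. Then $Q_E$ is finite and $h_F\le1$. Over $\bar k$, the maximal length of a local ring of
$Q_E$, as $E$ ranges over $\MM_{2,\La}$, is $3$ if $C$ is not hyperelliptic and $4$ if it is.
\end{prop}

\begin{prop}\label{flag-prop}
Let $n\ge3$ and $\operatorname{char}k=0$, let $d$ be arbitrary, and define $h$ by \eqref{h-eq}. For
every filtration of a stable bundle by subbundles, the bundles \eqref{T-eq} satisfy
$\sum_ih^0(T_i)\le h\sum_i\deg T_i$.
\end{prop}

For $n=2$ let $e(E)$ be the maximal length of a local ring of $Q_E$ at a $k$-point, or $0$ if there
are no $k$-points. By Proposition \ref{mult-prop}, Theorem \ref{rk2-thm} is a consequence of the
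following statement.

\begin{theorem}\label{local-thm}
Let $E$ be a stable bundle over $k$ of rank $2$ and odd degree, let $e=\max(2,e(E))$, and let
$\si\ge1/2$. Near $E$, every $\pi_\kappa(\Phi)$ is given by absolutely convergent integrals and is
$(2\si-1+1/e)$-H\"older. If $e(E)\ge2$, then for some $\Phi$ no larger exponent works at $E$.
\end{theorem}

\subsection{Two-step filtrations}

Fix an index $j$, and let $t$ act by $1$ on $V_j$ and by $\varpi$ on $V^j$. In a chart of type
$\{j\}$ write $\xi=(\xi^-,\xi^0,\xi^+)$. Here $\xi^-$ consists of the $\xi_{vw}$ with
$v\in V_j\otimes S$ and $w\in V^j\otimes S$, the block $\xi^+$ is the opposite one, and $\xi^0$
consists of the two diagonal blocks. For an integer $\ell$,
$$\xi(xt^\ell)=(\varpi^{-\ell}\xi^-(x),\ \xi^0(x),\ \varpi^\ell\xi^+(x)).$$

\begin{lemma}\label{ext-lem}
(i) Let $x\in X(k)$ have $\xi^-(x)=0$. Suppose that the subsheaf $A$ generated by $V_j$ has
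$H^0(A)=V_j$ and $H^1(A)=0$. If $z\in\Quot(k)$ has coordinates $(\eta,\xi^0(x),0)$, then there is an
exact sequence
$$0\to E_x/A\to E_z\to A\to0,$$
whose sequence of global sections is $0\to V^j\to V\to V_j\to0$.

\noindent
(ii) In a degeneration of type $J$ from $x$, let $j=\max J$. Then $E_x/A_j\simeq A'_j$, so $A_j$ is
a subbundle. If $E_x$ is stable, then $x_\nu t^{\ell_j^\nu}$ has a subsequence converging in $X(k)$.
\end{lemma}

\begin{proof}
(i) The two diagonal blocks of $\xi(x)$ give generating relations for the quotients
$V_j\otimes\OO\to A$ and $V^j\otimes\OO\to E_x/A$. Since $\xi^+(z)=0$, the latter relations hold in
$E_z$. We get a map $E_x/A\to E_z$, whose cokernel is $A$. Comparing Hilbert polynomials shows that
it is injective. The claim about sections follows from $H^1(A)=H^1(E_x/A)=0$.

(ii) Use a chart of type $J$ containing $x$. By \eqref{box-eq} it contains $y$. We have
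$\xi^+(y)=0$, and $x$ and $y$ have the same diagonal block for $V^j$. As in (i), we get a
surjection $E_x/A_j\to A'_j$, which is an isomorphism by Lemma \ref{deg-lem}. By \eqref{box-eq}
again, a subsequence of $x_\nu t^{\ell^\nu_j}$ converges to a point $z$ as in (i). Subsheaves of
$A'_j$ have $m\ge-c$, and subsheaves of $A_j$ have $m\ge0$ if $E_x$ is stable. So $z\in X(k)$.
\end{proof}

For the rest of this subsection let $d\equiv1\bmod n$ and $j=j_0:=(N-1)/n$, so that $r_j=m_j=1$.
Let $x\in X^s(k)$ be such that $V_j=H^0(F)$ for some $F\in Q_E(k)$, where $E=E_x$. Fix a chart of
type $\{j\}$ containing $x$. For $\ga\in\Hom(V_j,V^j)$ let $u_\ga=1+\ga$, with $\ga$ extended by
zero on $V^j$. For a small ball $\Ga$ about $0$, set
$$\Xi(x',\ga)=\xi^-(x'u_\ga),\qquad
\mathcal R_\ell(x')=q^{j(N-j)\ell}\vol\{\ga\in\Ga\mid\|\Xi(x',\ga)\|\le q^{-\ell}\}.$$
For $u\in K$ near $1$ and $\ell\ge 0$, the coset $ut^\ell K$ has the form $u_\ga t^\ell K$, and it
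corresponds to the class of $\ga$ modulo $\varpi^\ell$.

\begin{lemma}\label{eq-lem}
The map $F'\mapsto H^0(F')=u_\ga V_j$ identifies the germ of $Q_E$ at $F$ with the germ of
$\{\Xi(x,\ga)=0\}$. There is an analytic vector function $f(x',s)$, defined near
$(x,0)\in X(k)\times k^{h_F}$, with the following properties.

\noindent
(a) The germ of $\{f(x,s)=0\}$ is isomorphic to that of $Q_E$ at $F$.

\noindent
(b) If $h_F\ge1$, then $\partial_{x'}f(x,0)\ne0$.

\noindent
(c) Let $\Ga$ be small enough, and let $\Delta\sub k^{h_F}$ be the ball of the same radius. For $x'$
near $x$ and large $\ell$, one has, with a constant $c_0>0$,
$$\mathcal R_\ell(x')=c_0\,q^{h_F\ell}\vol\{s\in\Delta\mid\|f(x',s)\|\le q^{-\ell}\}.$$
\end{lemma}

\begin{proof}
Let $(x',\ga)$ be a deformation of $(x,0)$ over a local Artin algebra. We claim that
$\Xi(x',\ga)=0$ if and only if $u_\ga V_j=H^0(F')$ for a line subbundle $F'\sub E_{x'}$ deforming
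$F$. If $F'$ exists, the monomials of $I$ in $V_j\otimes S$ give a basis of $H^0(F'(D))$, so
$\Xi=0$. Conversely, suppose $\Xi=0$. Then the relations $R_v$ of $x'u_\ga$ with $v\in V_j\otimes S$
involve only $V_j$. The quotient of $V_j\otimes\OO$ by these relations reduces to $F$, so it is
locally cyclic. As $F$ is a subbundle, the image of this quotient in $E_{x'}$ is a line subbundle
$F'$, and $H^0(F')=u_\ga V_j$ by Nakayama's lemma. This proves the claim and the first assertion.

In particular, the kernel of $\partial=\partial_\ga\Xi(x,0)$ has dimension $h_F$. Choose complements
to $\ker\partial$ and $\operatorname{im}\partial$ which split the standard lattices. Let $s$ be the
component of $\ga$ in $\ker\partial$, and write $\Xi=(\Xi_1,\Xi_2)$ with
$\Xi_1\in\operatorname{im}\partial$. Then $(x',s,\Xi_1)$ are local coordinates. Define $f$ as the
restriction of $\Xi_2$ to $\Xi_1=0$. This gives (a). Since $\partial\Xi_2/\partial\Xi_1$ vanishes at
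the origin, we have $\|\Xi\|=\max(\|\Xi_1\|,\|f\|)$ nearby. Also, $\ga=s+O(\|s\|^2)$ on the locus
$x'=x$, $\Xi_1=0$. Now (c) follows by a change of variables.

If $h_F\ge1$, then $h^1(\uHom(F,E/F))=h_F-1+(n-1)(g-1)>0$. The obstruction map
$H^1(\uEnd_0E)\to H^1(\uHom(F,E/F))$ is onto. So $F$ fails to extend along some tangent vector to
$X$ at $x$, and (b) follows from the claim.
\end{proof}

\subsection{The proofs of the upper bounds}

\begin{proof}[Proof of Theorem \ref{rkn-thm}(i)]
Let $\Om\sub X^s(k)$. Since $h\ge1$, Propositions \ref{flag-prop} and \ref{lin-prop} give
$\sum_i(h^0(T_i)-\deg T_i)\le(h-1)\sum_jm_j\ell_j$ for every degeneration from a point of $\Om$. By
Proposition \ref{lin-prop} and Lemma \ref{loc-lem}, $\NN_\ell(x,B)\ll q^{h\sum m_j\ell_j}$ for
$\ell$ supported on $\JJ$. Apply Proposition \ref{holder-prop} with $h_j=hm_j$ and $\alpha=2\si-h$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{local-thm}]
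The schemes $Q_{E_x}$ form a finite scheme over $X^s$, so $e(E_x)$ is upper semicontinuous on
$X^s(k)$. Choose a neighborhood $\Om\sub X^s(k)$ of a point representing $E$ on which
$e(E_x)\le e$. For $j\in\JJ$ we have $r_j=1$, and $m_j=N-2j$ is odd. Thus $j_0=\max\JJ$, and
$m_j\ge3$ for the other $j\in\JJ$. Let $\ell$ be supported on $\JJ$, and write $\ell=\ell'+\ell''$,
where $\ell'$ is the component at $j_0$.

\noindent
{\bf Step 1}. We claim that $\NN_{\ell'}(x,B')\ll q^{(1-1/e)\ell_{j_0}}$ for $x\in\Om$ and every
$B'$. By Lemma \ref{loc-lem} and \eqref{box-eq}, it suffices to show that
$\mathcal R_r(x')\ll q^{(1-1/e)r}$ near each point $x\in\Om$ as in Lemma \ref{eq-lem}. If $h_F=0$,
then $\mathcal R_r$ is bounded. If $h_F=1$, some component of $f(x,s)$ has order $e'\le e$ at
$s=0$. By Weierstrass preparation, this component of $f(x',s)$ is a unit times a monic polynomial
of degree $e'$ in $s$. So $\|f\|\le q^{-r}$ forces $s$ to lie within $O(q^{-r/e'})$ of one of the
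$e'$ roots in $\bar k$. Such $s$ form a set of volume $\ll q^{-r/e}$, and the claim follows.

\noindent
{\bf Step 2}. We claim that $\NN_{\ell''}(x,B)\ll q^{\sum_{j\ne j_0}(m_j-1)\ell_j}$ for $x$ in any
compact subset of $X(k)$, stable or not. Consider a degeneration of type
$J\sub\JJ\setminus\{j_0\}$. By Lemma \ref{ext-lem}(ii), all the $A_j$ with $j\in J$ have the same
saturation $A=A_{\max J}$. So $T_i=\uHom(A,E_x/A)$ for $1\le i\le|\ell''|$, and $T_i=0$ for larger
$i$. A line bundle of degree at least $3$ has $h^0\le\deg-1$, by Clifford's theorem and
Riemann--Roch. The claim follows from Proposition \ref{lin-prop} and Lemma \ref{loc-lem}.

\noindent
{\bf Step 3}. By Lemma \ref{ext-lem}(ii), the points $xt_{\ell'}$ with $x\in\Om$ and $xt_\ell\in B$
lie in a compact $K$-invariant set $B'\sub X(k)$ independent of $\ell$. Choosing first the coset
$ut_{\ell'}K$ and then the coset $ut_\ell K$, we get
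$$\NN_\ell(x,B)\le\NN_{\ell'}(x,B')\cdot\sup_{x'\in B'}\NN_{\ell''}(x',B).$$
Take $h_{j_0}=1-1/e$, and $h_j=m_j-1$ for $j\ne j_0$. For $j\ne j_0$ we have
$2\si m_j-h_j\ge2\si>2\si-1+1/e$. So Proposition \ref{holder-prop} applies.
\end{proof}

\subsection{An exact formula and the proofs of optimality}

Let $d\equiv1\bmod n$, let $E$ be a stable bundle over $k$, and let $F\in Q_E(k)$. Take $c=1$, so
that $\JJ$ consists of the single index $j=j_0$. Choose $x$ representing $E$ with $V_j=H^0(F)$.
Taking a maximal Pl\"ucker coordinate in each diagonal block, we get a chart in which $\xi^0(x)$ is
integral. Replacing $x$ by $xt^a$ with $a$ large, we make $\xi^+(x)$ integral as well.

\begin{prop}\label{exact-prop}
For each small enough $\Ga$ there are a compact open $K$-invariant set $B\sub X(k)$ and a
neighborhood of $x$ on which, for $\varphi=1_B$ and all large $\ell$,
$$\int_{\wid(\g)=\ell}\varphi(x'\g)\rho(x',\g)^\kappa d\g=q^{-2\kappa\ell}\,\mathcal R_\ell(x').$$
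\end{prop}

\begin{proof}
{\bf Step 1}. Let $F'\in Q_E(\bar k)$. By stability of $E$, in any extension
$0\to E/F'\to E'\to F'\to0$ the only subsheaf with $m<0$ is $E/F'$, which has $m=-1$. Nonzero
proper quotients of $E$ have $m<0$, so every nonzero map $E\to E/F'$ is surjective. We claim that
$\dim\Hom(E,E/F')=1$. Otherwise a pencil of maps gives an exact sequence
$$0\to F'\boxtimes\OO(1-n)\to E\boxtimes\OO\to(E/F')\boxtimes\OO(1)\to0$$
on $C\times\mathbb P^1$. Comparing $\operatorname{ch}_2$ yields $m(F')=0$, a contradiction. Hence
$E/F'$ is simple, and its isomorphism class determines $F'\sub E$.

\noindent
{\bf Step 2}. By Lemma \ref{eq-lem}, the set $\Ga_0=\{\ga\in\Ga\mid\Xi(x,\ga)=0\}$ parametrizes a
compact open set of points $F_\ga\in Q_E(k)$. For $\ga\in\Ga_0$ consider those points
$z(\ga,\eta)=(\eta,\xi^0(xu_\ga),0)$ which lie in $\Quot(k)$. They lie in $X(k)$ by
Lemma \ref{ext-lem}(i) and Step 1. Let $Z_0$ be the union of the orbits $z(\ga,\eta)K$ with $\eta$
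integral. It is compact.

Let $L\sub\PGL_N(k)$ be the block diagonal subgroup. We claim that if $z(\ga,\eta)l\in Z_0$ with
$l\in L$, then $l\in t^{\mathbb Z}(L\cap K)$, and that if $l=1$, then $\eta$ is integral. Indeed, a
$K$-orbit determines a bundle with a homothety class of lattices in its space of sections. By
Step 1, the bundle determines $\ga$, the subbundle $E/F_\ga$ and the quotient $F_\ga$. Both are
simple, so we get well defined homothety classes of lattices in $H^0(E/F_\ga)$ and $H^0(F_\ga)$.
These determine the class of $l$. Now let $l=1$, and let $S_\fo\sub S$ be the standard lattice.
Since $\xi^0$ is integral, $\eta$ is integral if and only if the image of $\fo^N\otimes S_\fo$ in
$W$ meets $H^0((E/F_\ga)(D))$ exactly in the image of $(\fo^N\cap H^0(E/F_\ga))\otimes S_\fo$. This
condition depends only on the $K$-orbit, which proves the claim.

\noindent
{\bf Step 3}. The set of $y\in X(k)$ such that $\Hom(E/F',E_y)\ne0$ for some
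$F'\in Q_E(k)\setminus\{F_\ga\}_{\ga\in\Ga_0}$ is closed. By Step 1 it misses $Z_0$. Let $B_1$ be a
compact open $K$-invariant neighborhood of $Z_0$ avoiding it.

Suppose that $x_\nu\to x$, $\wid(\g_\nu)\to\infty$ and $x_\nu\g_\nu\in B_1$. Write
$\g_\nu K=u_\nu t_{\ell^\nu}K$, and pass to a subsequence with $u_\nu\to u$. The entries of
$\ell^\nu$ other than $\ell^\nu_j$ are bounded in terms of $B_1$. By Lemmas \ref{deg-lem} and
\ref{ext-lem}(ii) and the choice of $B_1$, we have $uV_j=H^0(F_\ga)$ for some $\ga\in\Ga_0$.
Therefore
$$\g_\nu K=u_{\ga_\nu}t^{a_\nu}l_\nu K,\qquad\ga_\nu\to\ga,\quad a_\nu\to\infty.$$
Here $l_\nu$ lies in a finite set, depending only on $B_1$, of representatives of distinct classes
in $t^{\mathbb Z}\backslash L/(L\cap K)$; we represent the trivial class by $1$. By \eqref{box-eq},
$\eta_\nu=\varpi^{-a_\nu}\Xi(x_\nu,\ga_\nu)$ is bounded by a constant $c_1$ depending only on
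$B_1$. So, modulo $K$, the points $x_\nu\g_\nu$ accumulate at points $z(\ga,\eta)l$ with
$\|\eta\|\le c_1$ and $l$ in our finite set.

Let $Z_1$ be the union of the $K$-orbits of all points of this form with $l\ne1$ or $\|\eta\|>1$.
It is compact, and disjoint from $Z_0$ by Step 2. Choose a compact open $K$-invariant set $B$ with
$Z_0\sub B\sub B_1\setminus Z_1$. Then, for $x'$ near $x$ and $\wid(\g)=\ell$ large,
$$x'\g\in B\iff \g K=u_\ga t^\ell K\ \text{ for some }\ga\in\Ga\text{ with }
\|\Xi(x',\ga)\|\le q^{-\ell}.$$
Indeed, a sequence of counterexamples to ``$\Rightarrow$'' would accumulate on $Z_1$, and a sequence
of counterexamples to ``$\Leftarrow$'' would accumulate on $Z_0$. There are $\mathcal R_\ell(x')$
such cosets. For each of them, $x'u_\ga$ and $x'u_\ga t^\ell$ have integral coordinates, so
$\|P\|=|P_I|$ at both points. Hence the estimates of Lemma \ref{weight-lem} are equalities, and
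$\rho=q^{-2\ell}$.
\end{proof}

The terms with bounded $\wid(\g)$ are locally constant in $x'$. By Lemma \ref{eq-lem}(c), for $x'$
near $x$ we obtain
\begin{equation}\label{exact-eq}
O_\varphi(x')=\mathrm{const}+c_0\sum_{\ell\ge\ell_0}q^{(h_F-2\kappa)\ell}
\vol\{s\in\Delta\mid\|f(x',s)\|\le q^{-\ell}\},
\end{equation}
where $\Delta$ can be taken as small as we wish. If $h_F\ge1$, use Lemma \ref{eq-lem}(b) to choose
an analytic arc $x(\tau)$ with $x(0)=x$ and $v'=\partial_\tau f(x(\tau),0)|_{\tau=0}\ne0$. Define the
integer $r$ by $\|\tau v'\|=q^{-r}$.

\begin{proof}[End of the proof of Theorem \ref{local-thm}]
Choose $F$ at which $Q_E$ has length $e=e(E)\ge2$. Then $h_F=1$ and
$$f(x(\tau),s)=s^ev+\tau v'+o(|s|^e+|\tau|),\qquad \|v\|=q^{-a}\ne0.$$
Take $r$ large with $r+1\equiv a\bmod e$. The two main terms never have the same norm, so
$\|f(x(\tau),s)\|=\max(\|f(x,s)\|,q^{-r})$ on $\Delta$. Thus the terms of \eqref{exact-eq} with
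$\ell\le r$ agree at $x$ and $x(\tau)$, while those with $\ell>r$ vanish at $x(\tau)$. With
$\zeta=q^{1-2\kappa}$ we get
$$O_\varphi(x)-O_\varphi(x(\tau))=c_0\sum_{\ell>r}\zeta^\ell q^{-\lceil(\ell-a)/e\rceil}
=c_0\,\zeta^{r+1}q^{-(r+1-a)/e}\cdot\frac{q+\zeta+\ldots+\zeta^{e-1}}{q-\zeta^e}.$$
The numerator is nonzero for $|\zeta|\le1$. Indeed, it is positive at $\zeta=1$, and its product
with $1-\zeta$ is $q-(q-1)\zeta-\zeta^e$, which has no other zero in the closed unit disc. So the
difference has absolute value $\asymp|\tau|^{2\si-1+1/e}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rkn-thm}(ii)]
Dualizing, we may assume that $d\equiv1\bmod n$. We use the following bundles from \cite{BGN}. Over
$\bar k$, take a stable bundle $E'$ of degree $1$ and rank $n'=\lceil(n-1)/g\rceil$. Since
$h^1(E'^\vee)=1+n'(g-1)\ge n-n'=h_0+1$, there is an extension
$$0\to\OO^{h_0+1}\to E\to E'\to0$$
given by linearly independent classes. A subsheaf of $E$ of positive degree must surject onto $E'$
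and meet $\OO^{h_0+1}$ in a subsheaf of degree $0$, that is, in a direct summand. By independence
it is all of $E$. So $E$ is stable, and $Q_E$ contains $\mathbb P^{h_0}$. Twist $E$ so that its
determinant is $\La$, and pass to a finite extension of $k$ over which all this is defined.

Take $F\in\mathbb P^{h_0}(k)$. The zero set of $f(x,\cdot)$ contains a submanifold of dimension
$h_0$. So the $\ell$th term of \eqref{exact-eq} at $x$ has absolute value $\gg q^{(h_0-2\si)\ell}$,
and absolute convergence fails for $\si\le h_0/2$. For real $\kappa$ the integrand is nonnegative,
and Fatou's lemma shows that $O_\varphi(x')\to+\infty$ as $x'\to x$.

Now let $h_0=h$ and $\si>h/2$. Proposition \ref{flag-prop}, applied to the filtration $F\sub E$,
gives $h_F\le h$. Hence $h_F=h$ and $f(x,\cdot)=0$. It follows that $\|f(x(\tau),s)\|=q^{-r}$ for
$s\in\Delta$ and small $\tau$. Therefore
$$|O_\varphi(x)-O_\varphi(x(\tau))|=c_0\vol(\Delta)\Big|\sum_{\ell>r}q^{(h-2\kappa)\ell}\Big|
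\asymp|\tau|^{2\si-h}.\qedhere$$
\end{proof}

\section{Subbundles of stable bundles}\label{AG-sec}

In this section $k$ denotes an algebraically closed field, and we no longer assume that $d$ is
large.

\subsection{Proof of Proposition \ref{mult-prop}}

For $F\in Q_E$ the line bundle $\uHom(F,E/F)$ has degree $1$, so $h_F\le1$. If $h_F=0$, then $F$ is
a reduced isolated point. Otherwise, after twisting, $E$ is an extension
$$0\to\OO\to E\to\OO(p)\to0$$
with a nonzero class $\eps\in H^1(\OO(-p))=H^1(\OO)=H^0(\om_C)^*$. Conversely, every such extension
is stable. We will show that the length of $Q_E$ at $F=\OO$ equals
\begin{equation}\label{length-eq}
2+\max\{i\ge 0\mid\ker\eps\sub H^0(\om_C(-ip))\}.
\end{equation}
This implies the proposition. Indeed, $H^0(\om_C(-ip))$ has codimension $i+1-h^0(\OO(ip))$ in
$H^0(\om_C)$. The codimension is $1$ for $i=1$ and at least $2$ for $i\ge3$. For $i=2$ it is $1$
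exactly when $C$ is hyperelliptic and $p$ is a ramification point of the hyperelliptic map.

Represent $\eps$ by an adele $(\eps_y)_{y\in C}$. Sections of $E$ near $y$ are then pairs
$(f_1,f_2)$ of rational functions with $f_2\in\OO(p)_y$ and $f_1-\eps_yf_2\in\OO_y$. For $i\ge0$, the
length is at least $i+2$ if and only if $F$ has a deformation over $k[u]/(u^{i+2})$ with tangent
vector $1\in H^0(\OO(p))$. At the generic point such a deformation has the equation
$f_2=(u/\psi)f_1$, where $\psi\in k(C)\otimes R$, $R=k[u]/(u^{i+1})$, and $\psi\equiv1\bmod u$. The
condition for it to extend over $y$ is
\begin{equation}\label{psi-eq}
(\psi-u\eps_y)^{-1}\in\OO(p)_y\otimes R.
\end{equation}
For $y\ne p$ this says that $\psi-u\eps_y$ is regular. Let $z$ be a local parameter at $p$. By
Weierstrass preparation, the condition at $p$ says that $\psi-u\eps_p$ is a unit times $z/(z-a)$
for some $a\in uR$. Its polar part is then $ab/(z-a)$ with $b\in R^*$. The residue theorem gives
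\begin{equation}\label{res-eq}
u\,\eps(\theta)+ab\,\theta(a)=0\qquad\text{for all }\theta=\theta(z)dz\in H^0(\om_C).
\end{equation}
Let $i\ge1$. As $\eps\ne0$, the element $a$ is $u$ times a unit. So \eqref{res-eq} forces every
$\theta\in\ker\eps$ to vanish to order at least $i$ at $p$.

Conversely, suppose that $\ker\eps\sub H^0(\om_C(-ip))$ with $i\ge1$. Choose $\theta_0$ not vanishing
at $p$, and solve $a\theta_0(a)=-u\eps(\theta_0)$ for $a\in uR$. Then \eqref{res-eq} holds with
$b=1$. By Serre duality there is $\psi\equiv1\bmod u$ such that $\psi-u\eps_y$ is regular for
$y\ne p$, and $\psi-u\eps_p=a/(z-a)+\psi_0(z)$ with $\psi_0$ regular. Adding an element of $uR$ to
$\psi$, we arrange that $\psi_0(0)=1$. Then $a+(z-a)\psi_0$ is $z$ times a unit, so \eqref{psi-eq}
holds everywhere. This proves \eqref{length-eq}.
\qed

\subsection{Morphisms between graded pieces}

From now on $\operatorname{char}k=0$ and $n\ge3$. Tensor products of semistable bundles are then
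semistable (see \cite[Thm.\ 3.1.4]{HL}), so
$\mu_{\max}(\uHom(A,A'))=\mu_{\max}(A')-\mu_{\min}(A)$. Note also that $h\ge(n-1)/2$.

\begin{lemma}\label{slope-lem}
If a vector bundle $H$ has $\mu_{\max}(H)\le s$, where $s\ge1$, then $h^0(H)\le s\rk H$.
\end{lemma}

\begin{proof}
We may assume that $H$ is globally generated. Write $H=\OO^a\oplus H'$ with $\Hom(H',\OO)=0$. It
suffices to show that $h^0(H')\le\deg H'$. If $H'\ne0$, then $h^0(H')>\rk H'$, so some nonzero
section vanishes at a point. It spans a line subbundle $L$ of positive degree, and
$h^0(L)\le\deg L$ since $g>0$. Apply induction on the rank to $H'/L$.
\end{proof}

\begin{lemma}\label{hom-lem}
Let $0=F_0\subsetneq F_1\subsetneq\ldots\subsetneq F_{p+p'}=E$ be subbundles of a stable bundle, with
$p,p'\ge1$. Suppose that $m(F_a)\le M:=m(F_p)$ for all $a$. Put $\gr_a=F_a/F_{a-1}$. Then
$$\Sigma:=\sum_{a\le p<b}\dim\Hom(\gr_a,\gr_b)\le hM.$$
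\end{lemma}

\begin{proof}
Refining the flag does not decrease $\Sigma$. So we may assume that it is maximal among flags of
subbundles with $m\le M$. The statement is invariant under twisting and dualizing. Put $r=\rk F_p$
and $n_a=\rk\gr_a$, and write $x_+=\max(x,0)$.

Subsheaves of $\gr_b$ have $m\ge-M$. By maximality, nonzero proper quotient bundles of $\gr_a$ have
$m<0$. Hence
\begin{equation}\label{mumax-eq}
\mu_{\max}(\uHom(\gr_a,\gr_b))\le\frac{m(\gr_a)_+}{n\,n_a}+\frac Mn\le\frac{2M}n.
\end{equation}

\noindent
{\bf Case 1}. $M\ge n$. By duality we may assume that $r\ge2$. Then
$\sum_{a\le p}m(\gr_a)_+\le(r-1)M$. This is clear if $p=1$. If $p\ge2$, the first two terms add up to
$\max(m(F_1),m(F_2))\le M$, and each of the others is at most $M$. By \eqref{mumax-eq} and
Lemma \ref{slope-lem},
$$\Sigma\le(n-r)(2r-1)M/n\le(n-1)M/2\le hM.$$
The middle inequality holds because the integers $2n-2r$ and $2r-1$ have sum $2n-1$.

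\noindent
{\bf Case 2}. $M<n$ and $d\equiv\pm1\bmod n$. We may assume that $d=1$. All proper members of the
flag then have degree $0$ and $m=\rk$. So $p'=1$ and $r=M$. The $\gr_a$ with $a\le p$ are semistable
of degree $0$, and $E/F_p$ is stable of degree $1$ and rank $s=n-M$. Thus $\Sigma=h^0(H)$ for a
semistable bundle $H$ of rank $Ms$ and degree $M$. If $s=1$, then $\Sigma\le M$ by
Lemma \ref{slope-lem}.

For $s\ge2$ we follow \cite{BGN}. Nonzero sections of $H$ vanish nowhere, so $H'=H/\OO^\Sigma$ is a
vector bundle. Since $H^0(H^\vee)=0$, we have $\Sigma\le h^1(H'^\vee)=M+(Ms-\Sigma)(g-1)$, that is,
$$\Sigma\le M\cdot\frac{1+s(g-1)}g.$$
Now $h=\lfloor(1+(n-1)(g-1))/g\rfloor$. For $M=1$ we conclude because $\Sigma$ is an integer. For
$M\ge2$ we have $s\le n-2$, so the fraction is at most $h$.

In the remaining cases $d\not\equiv\pm1\bmod n$, $M<n$ and $h=n-2$. Since $M\equiv dr\bmod n$, this
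forces $n\ge4$.

\noindent
{\bf Case 3}. $n/2\le M<n$. By \eqref{mumax-eq} and Lemma \ref{slope-lem},
$\Sigma\le2r(n-r)M/n\le nM/2\le hM$.

\noindent
{\bf Case 4}. $M<n/2$. Let $\phi:\gr_a\to\gr_b$ be nonzero. Let $A\sub F_a$ be the preimage of its
kernel, and $A'\sub F_b$ the preimage of the saturation of its image. If $\tau$ is the length of the
torsion of its cokernel, then
$$m(A)+m(A')+n\tau=m(F_a)+m(F_{b-1})\le2M<n.$$
All terms on the left are nonnegative. So $\tau=0$, and one of $m(A)$, $m(A')$ is at most $M$. By
maximality, $A=F_{a-1}$ or $A'=F_b$. Thus $\phi$ has maximal rank at every point of $C$. Matrices of
non-maximal rank form a cone of codimension $|n_a-n_b|+1$, so
$$\dim\Hom(\gr_a,\gr_b)\le|n_a-n_b|+1\le n_a+n_b-1.$$
As $\gcd(n,d)$ divides $M$, exactly $M$ integers $i\in[1,n-1]$ have $di\bmod n\in[1,M]$. The ranks
of $F_1,\ldots,F_{p+p'-1}$ are among them, so $p,p'\le M$. Summing, we get
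\begin{align*}
\Sigma&\le p'(r-p)+p(n-r-p')+pp'\\
&\le M(n-p-p')+M\min(p,p')=M(n-\max(p,p')).
\end{align*}
This suffices unless $p=p'=1$, in which case $\Sigma\le|n-2r|+1$. If $M\ge2$, this is at most
$n-1\le hM$. If $M=1$, then $dr\equiv1\bmod n$, so $r\ne1,n-1$ and $\Sigma\le n-3$.
\end{proof}

\subsection{Proof of Proposition \ref{flag-prop}}

Let $F_1\subsetneq\ldots\subsetneq F_s=E$ be the distinct nonzero members of the filtration, first
appearing at the integers $\la_1<\ldots<\la_s$. We use induction on $\la_s-\la_1$. If $s=1$, all
$T_i$ vanish. Otherwise choose $p<s$ with $M=m(F_p)$ maximal, and lower each $\la_b$ with $b>p$ by
one. Let $T'_i$ be the bundles attached to the new filtration. There are exact sequences
$$0\to\bigoplus_{a\le p<b,\ \la_b-\la_a=i}\uHom(\gr_a,\gr_b)\to T_i\to T'_i\to0.$$
Summed over $i$, the bundles on the left have degree $\deg\uHom(F_p,E/F_p)=M$. By
Lemma \ref{hom-lem} they have at most $hM$ independent sections. Therefore
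$$\sum_ih^0(T_i)\le hM+h\sum_i\deg T'_i=h\sum_i\deg T_i.\eqno\qed$$

\end{document}
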